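\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\sVec}{\operatorname{sVec}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\iEnd}{\underline{\End}}
\newcommand{\iHom}{\underline{\Hom}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
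\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title[Module categories over finite symmetric tensor categories]
{Module categories over finite symmetric tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the indecomposable exact module categories over an arbitrary finite symmetric tensor category in characteristic $p>0$. Such a category is now known to consist of representations of a finite group scheme $G$ in a subcategory of a higher Verlinde category $\Ver_{p^n}$. Its module categories correspond to conjugacy classes of triples $(H,B,\psi)$, where $H$ is a subgroup scheme of $G$, $B$ is one of at most two explicit algebras, and $\psi$ is a class of $2$-cocycles. The main step is an Artin--Wedderburn theorem: every simple algebra in $\Ver_{p^n}$ is a matrix algebra or, for odd $p$, the tensor product of a matrix algebra with the Clifford algebra on one generator. As an application we classify finite dimensional triangular Hopf algebras in every positive characteristic, including characteristic $2$.
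\end{abstract}

\maketitle

\section{introduction}

Throughout, $k$ denotes an algebraically closed field of characteristic $p>0$. In characteristic zero, Deligne's theorem \cite{De2} identifies the finite symmetric tensor categories with the representation categories of finite supergroups. Two classifications rest on it: that of finite dimensional triangular Hopf algebras \cite{EG1}, and that of exact module categories over finite symmetric tensor categories \cite{EO1}. Both extend earlier work on finite groups \cite{Mo,O}. In characteristic $p$, Gelaki \cite{G1} showed that the indecomposable exact module categories over $\Rep(G)$, for a finite group scheme $G$, are labelled by conjugacy classes of pairs $(H,\psi)$, with $H$ a subgroup scheme and $\psi\in H^2(H,\mathbb{G}_m)$. He later treated supergroup schemes \cite{G2}. His motivation in \cite{G1} was the classification of triangular Hopf algebras, which he had to leave open for lack of an analogue of Deligne's theorem. The case of the Chevalley property was settled in \cite{EG2,EG3}.

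The analogue is now available. Benson, Etingof and Ostrik \cite{BE,BEO} and Coulembier \cite{Co} constructed the higher Verlinde categories $\Ver_{p^n}$, and it was proved this year in \cite{OA} and \cite{CF} that every finite symmetric tensor category admits a symmetric tensor functor to one of them. This raises the problem of classifying module categories in the same generality. The method of \cite{G1,G2} starts from a fiber functor to (super) vector spaces, which most of these categories do not have. Even for $\Ver_{p^n}$ itself, we know of an answer only for $n=1$, where it is part of the ADE classification \cite{KO,EO2}.

Our aim is to solve this problem completely. Let $\C$ be a finite symmetric tensor category, let $\V\subseteq\Ver_{p^n}$ be the image of its Verlinde fiber functor, and let $\pi$ be the fundamental group of $\V$. Then $\C=\Rep(G,\pi)$ for a finite group scheme $G\supseteq\pi$ in $\V$. In Theorem \ref{main} we prove that the indecomposable exact module categories over $\C$ are in bijection with the $G(k)$-conjugacy classes of triples $(H,B,\psi)$. Here $\pi\subseteq H\subseteq G$ is a closed subgroup scheme, $B$ is either $\one$ or a single explicit algebra attached to $\V$, and $\psi$ is a class of $2$-cocycles on $H$ of type $B$. For $\V=\Vect$ this is the finite case of Gelaki's theorem.

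The proof has three parts. In Section \ref{support} we show that every indecomposable exact module category over $\C$ is an invertible module category over a canonical quotient of $\C$. In Section \ref{wedder}, which is the core of the paper, we determine the simple algebras in $\Ver_{p^n}$ (Theorem \ref{AW}). It follows that $\Ver_{p^n}$ has exactly two indecomposable exact module categories for odd $p$, and exactly one for $p=2$. We study a simple object of smallest Frobenius--Perron dimension. For odd $p$, the natural action of $\mathfrak{sl}_2$ on its endomorphism algebra must be inner, and minimality forces this action to vanish. For $p=2$ a different, combinatorial argument is needed. These two sections do not use \cite{OA,CF}. In Section \ref{class} we pass from $\V$ to $\C$ by descent.

Section \ref{triang} contains the classification of finite dimensional triangular Hopf algebras (Theorem \ref{hopf}). Each of them is a twist of one whose $R$-matrix has rank at most $2$, the twist is described by a nondegenerate triple $(H,B,\psi)$, and a minimal triangular Hopf algebra has dimension $r^2$ or $2r^2$. For odd $p$ a classification can also be assembled from \cite{OA,CF} and \cite{G2}. For $p=2$ it requires group schemes in $\Ver_4^+$, whose twists are not covered by \cite{G1,G2}.

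We do not treat the other problem left open in \cite{G1}, which concerns infinite affine group schemes; see \cite{G4,G5} for recent work on it.

\section{Preliminaries}

\subsection{Module categories}\label{prelmod}
We follow the conventions of \cite{EGNO}. Tensor functors are exact and faithful, and tensor subcategories are closed under subquotients. A tensor functor is \emph{surjective} if every object of its target is a subquotient of an object in its image. For an algebra $A$ in a tensor category $\C$, we write $\C_A$ for the category of right $A$-modules. We call $A$ \emph{simple} if it has exactly two two-sided ideals. For $W\in\C$, $\iEnd(W)=W\ot W^*$.

For finite tensor categories we use the following facts. The first three are in \cite{EO1} and \cite[Chapters 6, 7]{EGNO}, and the last is the main theorem of \cite{CST}.

\begin{enumerate}
\item[(M1)] Let $\M$ be an indecomposable exact $\C$-module category and let $0\ne m\in\M$. Then $\iHom(m,-)$ is an equivalence of module categories from $\M$ to $\C_A$, where $A=\iEnd(m)$.
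\item[(M2)] The category $\End_\C(\M)$ of module endofunctors of such an $\M$ is a finite tensor category with the same Frobenius--Perron dimension as $\C$.
\item[(M3)] A surjective tensor functor preserves projectives. A fully faithful tensor functor identifies its source with a tensor subcategory of its target, and is an equivalence if the two have the same Frobenius--Perron dimension.
\item[(M4)] $\C_A$ is exact and indecomposable if and only if $A$ is simple.
\end{enumerate}

\subsection{Azumaya algebras}\label{prelaz}
Let $\C$ be finite and symmetric, and let $\M$ be an indecomposable exact module category over it. The symmetry makes $X\ot-$ a module endofunctor of $\M$, and we obtain a tensor functor
$$\alpha:\C\to\End_\C(\M),\qquad X\mapsto X\ot-.$$
One calls $\M$ \emph{invertible} if $\alpha$ is an equivalence. For $\M=\C_A$ this says that $X\mapsto X\ot A$ is an equivalence from $\C$ to the category of $A$-bimodules. This holds if and only if $A$ is an \emph{Azumaya algebra}, that is, $A\neq0$ and the natural map $A\ot A^{\rm op}\to\iEnd(A)$ is an isomorphism \cite{VZ,DN}. Azumaya algebras are simple, and symmetric tensor functors preserve and reflect the Azumaya property. The Morita classes of Azumaya algebras, or equivalently the classes of invertible module categories, form the \emph{Brauer group} $\Br(\C)$.

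\subsection{Higher Verlinde categories}\label{prelver}
Let $T(i)$ be the indecomposable tilting $SL_2$-module of highest weight $i$. We need the following properties of the finite symmetric tensor categories $\Ver_{p^n}$, $n\ge1$. They are proved in \cite[Section 4]{BEO} and, for (V4), in \cite{BE}.

\begin{enumerate}
\item[(V1)] There is a full symmetric monoidal functor $\Sigma$ from tilting modules to $\Ver_{p^n}$. We have $\Sigma T(i)\ne0$ if and only if $i\le p^n-2$, and every projective object lies in the image of $\Sigma$. The object $X_n:=\Sigma T(1)$ is self-dual, and $\FP(X_n)=2\cos(\pi/p^n)$.
\item[(V2)] The parity of weights defines a grading $\Ver_{p^n}=\Ver_{p^n}^+\oplus\Ver_{p^n}^-$, and $\Ver_{p^{n-1}}$ is a tensor subcategory of $\Ver_{p^n}$. For odd $p$ we have $\Ver_{p^n}=\Ver_{p^n}^+\boxtimes\sVec$. The tensor subcategories of $\Ver_{p^n}$ are $\Ver_{p^j}$ and $\Ver_{p^j}^+$ for $j\le n$, together with $\Vect$ and, for odd $p$, $\sVec$. Also $\Ver_2=\Vect$ and $\Ver_3=\sVec$.
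\item[(V3)] $\Ver_{p^n}$ is incompressible: every surjective symmetric tensor functor out of it is an equivalence.
\item[(V4)] Let $p=2$ and $n\ge2$. The object $X_n$ is simple, and every object of $\Ver_{2^n}^-$ has the form $X_n\ot Q$ with $Q\in\Ver_{2^{n-1}}$. The object $X_n\ot X_n$ has a filtration with successive quotients $\one,X_{n-1},\one$, where $X_1=0$. The Frobenius--Perron dimensions of objects of $\Ver_{2^n}$ lie in $\mathbb{Z}[2\cos(\pi/2^n)]$.
\end{enumerate}

We call the categories listed in (V2) \emph{Verlinde categories}. For odd $p$ we write $\Cl_1\in\sVec$ for the algebra generated by an odd element of square $1$.

\begin{theorem}[\cite{OA,CF}]\label{beo}
Every finite symmetric tensor category over $k$ admits a symmetric tensor functor to $\Ver_{p^n}$ for some $n$.
\end{theorem}

\subsection{Group schemes in Verlinde categories}\label{prelgr}
Let $\V$ be a Verlinde category. A finite group scheme $G$ in $\V$ is given by a commutative Hopf algebra $\mathcal{O}(G)\in\V$. The fundamental group $\pi=\underline{\Aut}^\ot(\mathrm{id}_\V)$ is such a group scheme, and it acts canonically on every object of $\V$. By a \emph{$\V$-group} we mean a finite group scheme $G$ in $\V$ with a closed embedding $\pi\subseteq G$, such that the conjugation action of $\pi$ on $\mathcal{O}(G)$ is the canonical one. We write $\Rep(G,\pi)$ for the category of representations of $G$ in $\V$ on which $\pi$ acts canonically.

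By Tannakian reconstruction \cite[Section 8]{De1} (see also \cite{CEO}), the assignments $G\mapsto\Rep(G,\pi)$ and $(\C,\omega)\mapsto\underline{\Aut}^\ot(\omega)$ are mutually inverse correspondences between $\V$-groups and finite symmetric tensor categories with a surjective symmetric tensor functor $\omega:\C\to\V$. Closed subgroup schemes $\pi\subseteq H\subseteq G$ correspond to factorizations of $\omega$ through a surjective symmetric tensor functor $\C\to\D$, with $\D=\Rep(H,\pi)$. The group $G(k)$ is the group of tensor automorphisms of $\omega$.

\section{the support of a module category}\label{support}

In this section $\C$ is any finite symmetric tensor category. Consider pairs $(F,\N)$, where $F:\C\to\D$ is a surjective symmetric tensor functor and $\N$ is an invertible $\D$-module category. Two pairs are \emph{equivalent} if there is a symmetric tensor equivalence $\Theta:\D\to\D'$ with $\Theta F\cong F'$ as tensor functors and $\N\simeq\Theta^*\N'$. The category $\D$ plays the role of the support of a Hopf $2$-cocycle in \cite{G3}.

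\begin{theorem}\label{supp}
Restriction along $F$ is a bijection from equivalence classes of pairs $(F,\N)$ to equivalence classes of indecomposable exact module categories over $\C$.
\end{theorem}

\begin{proof}
Let $\M$ be an indecomposable exact module category. Let $\D$ be the tensor subcategory of $\End_\C(\M)$ consisting of the subquotients of the objects $\alpha(X)$. It is finite by (M2).

We first construct a symmetry on $\D$. For $\Phi\in\End_\C(\M)$, the module structure of $\Phi$ gives isomorphisms $\gamma_{X,\Phi}:\alpha(X)\Phi\to\Phi\alpha(X)$ which are natural in $\Phi$. Moreover, $\gamma_{X,\alpha(Y)}=\alpha(c_{X,Y})$, where $c$ is the symmetry of $\C$. Let $Z\subseteq\alpha(X)$ and $Z'\subseteq\alpha(Y)$ be subobjects. By naturality, $\alpha(c_{X,Y})$ carries $\alpha(X)Z'$ onto $Z'\alpha(X)$. Since $c_{X,Y}=c_{Y,X}^{-1}$, it also carries $Z\alpha(Y)$ onto $\alpha(Y)Z$. Hence it induces an isomorphism $c_{Z,Z'}:ZZ'\to Z'Z$ for arbitrary subquotients $Z$ of $\alpha(X)$ and $Z'$ of $\alpha(Y)$.

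The graph of a morphism $Z_1\to Z_2$ in $\D$ is a subobject of $Z_1\oplus Z_2$, so it is preserved by these isomorphisms. Thus $c_{Z,Z'}$ is natural in each variable, and in particular independent of the presentations of $Z$ and $Z'$ as subquotients. The hexagon and symmetry axioms are inherited from $\C$. Therefore $\D$ is symmetric, $\alpha:\C\to\D$ is a surjective symmetric tensor functor, and $c_{\alpha(X),Z}=\gamma_{X,Z}$.

The category $\D$ acts on $\M$ by evaluation, and $\M$ is indecomposable over $\D$. A projective $P\in\D$ is a subquotient of $\alpha(Q)$ for a projective $Q\in\C$. Being also injective, $P$ is a direct summand of $\alpha(Q)$. So $P\ot m$ is projective for all $m\in\M$, and $\M$ is exact over $\D$. Now consider
$$\D\xrightarrow{\ \alpha_\D\ }\End_\D(\M)\xrightarrow{\ U\ }\End_\C(\M),$$
where $U$ is the forgetful functor. Since $c_{\alpha(X),Z}=\gamma_{X,Z}$, the composite is the inclusion of $\D$. As $U$ is faithful, $\alpha_\D$ is fully faithful. By (M2) and (M3) it is an equivalence. So $\M$ is invertible over $\D$, and it is the restriction of the pair $(\alpha,\M)$.

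Conversely, let $(F,\N)$ be a pair. By (M3), $\N$ is exact over $\C$. A direct summand of $\N$ over $\C$ is closed under subquotients, hence stable under $\D$, so $\N$ is indecomposable over $\C$. The functor $U:\End_\D(\N)\to\End_\C(\N)$ is fully faithful: the compatibility of a natural transformation with the action of $F(X)$ passes to subquotients of $F(X)$, since all functors involved are exact. By (M3), $U\alpha_\D$ identifies $\D$ with a tensor subcategory of $\End_\C(\N)$. Since $\alpha\cong U\alpha_\D F$ and $F$ is surjective, this is the subcategory constructed above. Its symmetry is determined by that of $\C$. So the construction above recovers the pair $(F,\N)$.
\end{proof}

By (V3) and (M4) we obtain the following.

\begin{corollary}\label{veraz}
Every simple algebra in $\Ver_{p^n}$ is an Azumaya algebra. \qed
\end{corollary}

\section{simple algebras in higher Verlinde categories}\label{wedder}

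The purpose of this section is to prove the following theorem.

\begin{theorem}\label{AW}
Let $A$ be a simple algebra in $\Ver_{p^n}$.

1) If $p=2$, then $A\cong\iEnd(W)$ for some $W\in\Ver_{2^n}$.

2) If $p>2$, then $A\cong\iEnd(W)$ or $A\cong\iEnd(W)\ot\Cl_1$ for some $W\in\Ver_{p^n}$.
\end{theorem}

\subsection{The smallest object}
Put $\V=\Ver_{p^n}$ and $\M=\V_A$. It suffices to show that $A$ is Morita equivalent to $\one$ or, for odd $p$, to $\Cl_1$. Indeed, $A$ is then the internal endomorphism algebra of a module over $\one$ or $\Cl_1$, and every $\Cl_1$-module is free by (V2).

We abbreviate $Z\ot N$ to $ZN$ for $Z\in\V$ and $N\in\M$. Let $d(N)$ be the Frobenius--Perron dimension of the object of $\V$ underlying $N$. The function $d$ is additive on exact sequences, and $d(ZN)=\FP(Z)d(N)$. Choose a simple object $m\in\M$ for which $d(m)$ is minimal, and rescale $d$ so that $d(m)=1$. Then
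\begin{equation}\label{small}
d(N)\ge1\ \text{ for all }N\ne0,\qquad\text{and $N$ is simple if }0<d(N)<2.
\end{equation}
In particular, $X_jm$ is simple whenever $j\le n$ and $X_j\ne0$. By (M1) we may assume that $A=\iEnd(m)$, so that
$$\Hom(Z,A)=\Hom(Zm,m),\qquad Z\in\V.$$

\subsection{Odd characteristic}
Let $p>2$. For $\sVec$, and thus for $p^n=3$, the theorem is Wall's classification of simple superalgebras \cite{W}. Assume that $p^n\ge5$. Let $\V'=\Ver_{p^{n-1}}$ if $n\ge2$, and $\V'=\sVec$ if $n=1$. We shall show that $A\in\V'$. Then $A$ is a simple algebra in $\V'$, and Part 2 follows by induction on $n$.

The adjoint module $\mathfrak{sl}_2$ is $T(2)$. Put $\g=\Sigma T(2)$, a nonzero object of $\Ver_{p^n}^+$.

\begin{lemma}\label{action}
There is a natural transformation $a_Z:\g\ot Z\to Z$, $Z\in\V$, satisfying the Leibniz rule on tensor products, such that $a_\g\ne0$. Moreover, $\Ext^1(\g,\one)=0$.
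\end{lemma}

\begin{proof}
For a tilting module $T$, let $a_{\Sigma T}$ be the image under $\Sigma$ of the action map $\mathfrak{sl}_2\ot T\to T$. Since $\Sigma$ is full, this is a natural transformation on the image of $\Sigma$, which contains the projectives. Using projective presentations, it extends uniquely to $\V$. The Leibniz rule holds on projectives, hence on all objects.

The invariant element of $\mathfrak{sl}_2\ot\mathfrak{sl}_2$ dual to the trace form, composed with $a$ twice, gives an endomorphism of the identity functor of $\V$. This Casimir operator acts on $\one$ by $0$ and on $\g$ by $4\ne0$. Both remaining claims follow.
\end{proof}

We have $X_n^*\ot X_n=\one\oplus\g$, and $\Hom(X_n^*\ot X_n,A)=\End(X_nm)=k$ because $X_nm$ is simple. Therefore
\begin{equation}\label{nog}
\Hom(\g,A)=0.
\end{equation}

By naturality and the Leibniz rule, $a_A:\g\ot A\to A$ is a derivation. It defines an extension of $A$-bimodules
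$$0\to A\to E\to\g\ot A\to0.$$
Namely, $E=A\oplus(\g\ot A)$ as a right module, and the left action is given, in the usual notation with elements, by
$$b\cdot(u,\,x\ot v)=(bu+a_A(x\ot b)v,\ x\ot bv).$$
By Corollary \ref{veraz}, $Z\mapsto Z\ot A$ is an equivalence from $\V$ to the category of $A$-bimodules. So the extension splits by Lemma \ref{action}. Two splittings of right modules differ by an element of $\Hom(\g,A)$. By (\ref{nog}), the obvious splitting is therefore the only one, and it must be left $A$-linear. This says that $a_A=0$.

The objects $Z$ with $a_Z=0$ form a tensor subcategory of $\V$. It does not contain $\g$, so it is neither $\Ver_{p^n}$ nor $\Ver_{p^n}^+$. By (V2) it lies in $\V'$. Hence $A\in\V'$, which proves Part 2 of Theorem \ref{AW}. \qed

\subsection{Characteristic two}
Let $p=2$, and put $\W_j=\Ver_{2^j}\subseteq\V$ for $1\le j\le n$. Call $j$ \emph{good} if the functor $\W_j\to\M$, $Z\mapsto Zm$, is full. By rigidity, this holds if and only if every morphism $Z\to A$ with $Z\in\W_j$ factors through the unit $\one\subseteq A$. The index $1$ is good because $\End(m)=k$. If $n$ is good then $A=\one$. So Part 1 of Theorem \ref{AW} will follow once we show that $j+1$ is good whenever $j<n$ is good.

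Fix a good $j<n$, and put
$$X=X_{j+1},\qquad Y=X_j,\qquad T=X\ot X,\qquad\theta=\pi/2^{j+1}.$$
Thus $\FP(X)=2\cos\theta$ and $\FP(Y)=2\cos2\theta$. Let $T_1\subseteq T_2\subseteq T$ be the filtration from (V4), with $T_1=\one$, $T_2/T_1=Y$ and $T/T_2=\one$.

\begin{lemma}\label{odd}
$\Hom(Qm,Xm)=0$ for all $Q\in\W_j$.
\end{lemma}

\begin{proof}
Since $X$ is self-dual and $\V$ is symmetric, $\Hom(Qm,Xm)\cong\Hom(Xm,Q^*m)$. If these spaces are nonzero, the simple object $Xm$ is a quotient of $Qm$ and a subobject of $Q^*m$. The composite $Qm\to Q^*m$ is induced by a morphism $Q\to Q^*$. If $Z\in\W_j$ is the image of that morphism, then $Xm\cong Zm$. Hence $2\cos\theta=\FP(Z)\in\mathbb{Q}(\cos2\theta)$. This is false, since $\cos\theta$ has degree $2$ over that field.
\end{proof}

\begin{lemma}\label{chain}
If $j\ge2$, then $\Hom(Tm,Ym)=0=\Hom(Ym,Tm)$.
\end{lemma}

\begin{proof}
By self-duality of $X$ and $Y$, both spaces are isomorphic to $\Hom(N_1,XN_2)$, where $N_1=Xm$ and $N_2=Ym$. Suppose that this space is nonzero. We construct objects $N_i$, $1\le i\le2^j-1$, such that
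$$d(N_i)=2\cos i\theta,\qquad\text{and}\qquad\Hom(N_{i-1},XN_i)\ne0\ \text{ for }i\ge2.$$
Assume that $N_1,\dots,N_i$ have been found, with $2\le i<2^j-1$. By (\ref{small}), $N_{i-1}$ is simple, so it embeds in $XN_i$. Let $N_{i+1}$ be the cokernel. Then
$$d(N_{i+1})=4\cos\theta\cos i\theta-2\cos(i-1)\theta=2\cos(i+1)\theta>0,$$
and $\Hom(N_i,XN_{i+1})\cong\Hom(XN_i,N_{i+1})\ne0$. This completes the construction. For $i=2^j-1$ we get
$$0<d(N_i)=2\sin\theta\le2\sin(\pi/8)<1,$$
contradicting (\ref{small}).
\end{proof}

\begin{lemma}\label{even}
For $Q\in\W_j$, every morphism $f:Qm\to Tm$ is induced by a morphism $Q\to T_1$.
\end{lemma}

\begin{proof}
For $j=1$ we have $\W_1=\Vect$, and the claim holds because $\Hom(m,Tm)=\End(Xm)=k$. Let $j\ge2$. We apply the goodness of $j$ three times. The composite $Qm\to(T/T_2)m$ is induced by some $h_1:Q\to\one$; let $Q_1$ be its kernel. The resulting map $Q_1m\to(T_2/T_1)m$ is induced by some $h_2:Q_1\to Y$; let $Q_2$ be its kernel. The resulting map $Q_2m\to T_1m$ is induced by some $h_3:Q_2\to\one$; let $Q_3$ be its kernel. Then $f$ induces an embedding $(Q/Q_3)m\hookrightarrow Tm$.

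Suppose that $h_2\ne0$. Then $Y$ is a composition factor of $Q/Q_3\in\W_j$, and all other composition factors are trivial. In the grading (V2) of $\W_j$, the object $Y$ is odd and $\one$ is even. So $Y$ is a direct summand of $Q/Q_3$, and $Ym$ embeds in $Tm$. This contradicts Lemma \ref{chain}. Hence $h_2=0$, and $f(Q_1m)\subseteq T_1m$.

Suppose now that $h_1\ne0$. Then $f$ induces a splitting of the projection $(T/T_1)m\to(T/T_2)m$. So $Ym$ is a quotient of $Tm$, again contradicting Lemma \ref{chain}. Hence $h_1=0$. Thus $Q_2=Q$, and $f$ is induced by $h_3$.
\end{proof}

By adjunction, Lemmas \ref{odd} and \ref{even} say that for $Q\in\W_j$, all morphisms $X\ot Q\to A$ and $T\ot Q\to A$ factor through $\one$. By (V4), every odd object of $\W_{j+1}$ has the form $X\ot Q$. An even object $Z$ is a quotient of $X\ot(X\ot Z)$, which has the form $T\ot Q$ because $X\ot Z$ is odd. So every morphism from an object of $\W_{j+1}$ to $A$ factors through $\one$. Thus $j+1$ is good, and Theorem \ref{AW} is proved. \qed

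\subsection{Module categories over Verlinde categories}

\begin{definition}
For a Verlinde category $\V$, define a set $\mathcal{B}(\V)$ of algebras in $\V$ as follows.

1) If $p>2$ and $\V=\sVec$ or $\V=\Ver_{p^n}$, then $\mathcal{B}(\V)=\{\one,\Cl_1\}$.

2) If $p=2$ and $\V=\Ver_{2^n}^+$ with $n\ge2$, then $\mathcal{B}(\V)=\{\one,\iEnd(X_n)\}$.

3) In all other cases, $\mathcal{B}(\V)=\{\one\}$.
\end{definition}

\begin{corollary}\label{vermod}
Let $\V$ be a Verlinde category. Every indecomposable exact module category over $\V$ is equivalent to $\V_B$ for exactly one $B\in\mathcal{B}(\V)$, and it is invertible. In particular, $\mathcal{B}(\V)$ is a set of representatives for $\Br(\V)$.
\end{corollary}

\begin{proof}
The algebras in $\mathcal{B}(\V)$ are Azumaya. For $\V=\Vect$, $\sVec$ or $\Ver_{p^n}$, the existence of $B$ is Theorem \ref{AW} or its classical special cases. For odd $p$, the category $\V_{\Cl_1}$ has half as many simple objects as $\V$, so it is not equivalent to $\V$.

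Let $A$ be a simple algebra in $\V=\Ver_{p^n}^+$. It is also simple in $\Ver_{p^n}$. Since $A$ is even, Theorem \ref{AW} gives $A\cong\iEnd(W)$ with $W$ purely even or purely odd. If $W$ is even, then $A$ is Morita trivial in $\V$. If $p>2$, we can make $W$ even by tensoring with the odd line. If $p=2$ and $W$ is odd, then $W\ot X_n^*$ is a Morita equivalence in $\V$ between $A$ and $\iEnd(X_n)$. Finally, if $\iEnd(X_n)\cong\iEnd(W')$ with $W'$ even, then $X_n$ and $W'$ differ by an odd invertible object. No such object exists, since by (V4) every nonzero odd object has Frobenius--Perron dimension greater than $1$.
\end{proof}

\section{exact module categories over finite symmetric tensor categories}\label{class}

\subsection{Quotients and subgroup schemes}
The argument in the next lemma is that of \cite{CEO}, where the statement is proved for $n=1$ and for $p=2$; compare also \cite{CFNO}.

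\begin{lemma}\label{unique}
Any two symmetric tensor functors $\omega,\omega'$ from a finite symmetric tensor category $\C$ to $\Ver_{p^n}$ are isomorphic as tensor functors.
\end{lemma}

\begin{proof}
Tensor isomorphisms $\omega\to\omega'$ correspond to algebra maps $S\to\one$, where $S=\int^X\omega(X)\ot\omega'(X)^*$ is a nonzero commutative algebra in $\Ver_{p^n}$ \cite[Section 8]{De1}. Let $A$ be a simple quotient of $S$. It is Azumaya by Corollary \ref{veraz}. Since $A$ is commutative, the isomorphism $A\ot A^{\rm op}\to\iEnd(A)$ factors through the multiplication $A\ot A\to A$. Hence $\FP(A)^2\le\FP(A)$, and $A=\one$.
\end{proof}

Let $\C$ be a finite symmetric tensor category. By Theorem \ref{beo} and Lemma \ref{unique}, the image $\V$ of its functor $\omega$ to $\Ver_{p^n}$ is a well defined Verlinde category, and $\C=\Rep(G,\pi)$ for a $\V$-group $G$ which is unique up to isomorphism.

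\begin{proposition}\label{pairs}
Equivalence classes of pairs $(F,\N)$ as in Section \ref{support} are in bijection with $G(k)$-conjugacy classes of pairs $(H,\beta)$, where $\pi\subseteq H\subseteq G$ is a closed subgroup scheme and $\beta\in\Br(\Rep(H,\pi))$.
\end{proposition}

\begin{proof}
Let $F:\C\to\D$ be a surjective symmetric tensor functor. After enlarging $n$, Theorem \ref{beo} gives a symmetric tensor functor $\omega_\D:\D\to\Ver_{p^n}$. By Lemma \ref{unique}, $\omega_\D$ is unique up to isomorphism and there is a tensor isomorphism $\omega_\D F\cong\omega$. Since $F$ is surjective, the image of $\omega_\D$ is $\V$. By Section \ref{prelgr}, the choice of the isomorphism identifies $F$ with the restriction functor to a subgroup scheme $H$, and $\N$ with a class $\beta$. Two choices differ by an element of $\Aut^\ot(\omega)=G(k)$, which conjugates $(H,\beta)$. Conversely, every $(H,\beta)$ defines a pair, and conjugate ones define equivalent pairs.
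\end{proof}

\subsection{Cocycles}
Fix a $\V$-group $H$, and let $\omega:\D=\Rep(H,\pi)\to\V$ be the forgetful functor. We describe $\Br(\D)$ by descent, following the classical treatment of Brauer groups by Amitsur cohomology \cite{CR}.

Let $R\in\D$ be the image of $\one$ under the right adjoint of $\omega$; it is the commutative algebra of functions on $H/\pi$. Since $\omega$ is surjective, the right adjoint identifies $\V$ with the category of $R$-modules in $\D$, and $\omega$ with $-\ot R$ \cite{BN}. For an $R$-module or $R$-algebra $N$, let $N_i$ be its base change along the $i$-th inclusion $R\to R^{\ot s}$. For a module $L$ over $R^{\ot2}$, define $L_{ij}$ in the same way. The functor $-\ot R$ is exact and faithful. So, by the Barr--Beck theorem, $\D$ is equivalent to the category of $R$-modules $N$ with a descent datum, that is, an isomorphism $N_1\to N_2$ over $R^{\ot2}$ satisfying the cocycle condition over $R^{\ot3}$.

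\begin{definition}\label{cocycle}
Let $B\in\mathcal{B}(\V)$, regarded as an $R$-algebra in $\D$.

1) A \emph{$2$-cocycle on $H$ of type $B$} is a pair $\psi=(L,\mu)$. Here $L$ is an invertible $(B_1,B_2)$-bimodule over $R^{\ot2}$, and
$$\mu:L_{12}\ot_{B_2}L_{23}\to L_{13}$$
is an isomorphism of bimodules over $R^{\ot3}$, such that the two resulting maps $L_{12}\ot_{B_2}L_{23}\ot_{B_3}L_{34}\to L_{14}$ agree.

2) Two cocycles are \emph{cohomologous} if there are an invertible $B$-bimodule $N$ in $\V$ and an isomorphism $L'\cong N_1^{-1}\ot_{B_1}L\ot_{B_2}N_2$ compatible with $\mu$ and $\mu'$. We denote the set of classes by $H^2(H,\pi;B)$.

3) Let $\M(H,B,\psi)$ be the category of pairs $(W,t)$, where $W\in\V_B$ and $t:W_1\ot_{B_1}L\to W_2$ is an isomorphism of $B_2$-modules over $R^{\ot2}$ such that $t_{13}(\mathrm{id}\ot\mu)=t_{23}(t_{12}\ot\mathrm{id})$. The category $\D$ acts on it by tensoring on the left.
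\end{definition}

\begin{example}\label{tann}
Modules over $R^{\ot s}$ in $\D$ are the same as coherent sheaves on $(H/\pi)^{s-1}$ in $\V$. So for $B=\one$, $L$ is a line bundle on $H/\pi$. If $\V=\Vect$, then $\pi=1$, the line bundle $L$ is trivial, and $\mu$ is an invertible function on $H\times H$ satisfying the usual cocycle identity. Thus $H^2(H,1;\one)=H^2(H,\mathbb{G}_m)$, and $\M(H,\one,\psi)$ is the category of projective representations of $H$ with the corresponding multiplier.
\end{example}

\begin{proposition}\label{descent}
The $\D$-module category $\M(H,B,\psi)$ is invertible, and $(B,\psi)\mapsto\M(H,B,\psi)$ is a bijection
$$\coprod_{B\in\mathcal{B}(\V)}H^2(H,\pi;B)\longrightarrow\Br(\D).$$
\end{proposition}

\begin{proof}
The category $\M(H,B,\psi)$ is nonzero: $L$, regarded as a $B$-module through the second factor of $R^{\ot2}$, is an object of it with $t=\mu$. Let $(W,t)$ be any nonzero object. By (M1), $W$ is an invertible $(\iEnd_B(W),B)$-bimodule in $\V$. Let $W^{-1}$ be its inverse.

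For another object $(W',t')$, the isomorphisms $t$ and $t'$ define a descent datum on $\iHom_B(W,W')=W'\ot_BW^{-1}$, because $L$ is invertible and the two factors $\mu$ cancel. These descent data are compatible with composition. In particular, $\iEnd_B(W)$ descends to an algebra $A\in\D$. As $\omega(A)$ is Morita equivalent to $B$, the algebra $A$ is Azumaya. By descent, $W'\mapsto\iHom_B(W,W')$ defines an equivalence of $\D$-module categories $\M(H,B,\psi)\to\D_A$, with inverse $N\mapsto N\ot_AW$. This proves invertibility. Cohomologous cocycles give equivalent module categories, by tensoring over $B$ with the bimodule $N$ of Definition \ref{cocycle}.

We construct the inverse map. Let $A$ be an Azumaya algebra in $\D$. By Corollary \ref{vermod}, there are a unique $B\in\mathcal{B}(\V)$ and an invertible $(\omega(A),B)$-bimodule $W$. Both base changes of $\omega(A)$ to $R^{\ot2}$ equal $A\ot R^{\ot2}$, so we can put
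$$L=W_1^{-1}\ot_{A\ot R^{\ot2}}W_2.$$
Let $\mu$ be the contraction of $W_2$ with $W_2^{-1}$. Then $(L,\mu)$ is a cocycle of type $B$. The bimodule $W$ is unique up to an invertible $B$-bimodule, which changes the cocycle within its class. If $A$ is replaced by a Morita equivalent algebra and $W$ is transported by the equivalence, the cocycle is unchanged.

The two constructions are inverse to each other. Starting from $A$, the module $W$ with the contraction $W_1\ot_{B_1}L\to W_2$ is an object of $\M(H,B,\psi)$ whose endomorphism algebra descends to $A$. Starting from $\psi$ and $(W,t)$, the map $t$ identifies $L$ with $W_1^{-1}\ot_{A\ot R^{\ot2}}W_2$, and the condition on $t$ says that this identifies $\mu$ with the contraction.
\end{proof}

\subsection{The classification}
We regard $\M(H,B,\psi)$ as a module category over $\Rep(G,\pi)$ by restriction to $H$. Theorem \ref{supp} and Propositions \ref{pairs} and \ref{descent} together give the main result of the paper.

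\begin{theorem}\label{main}
Let $\C$ be a finite symmetric tensor category over $k$, written as $\Rep(G,\pi)$ for a Verlinde category $\V$ and a $\V$-group $G$. The assignment $(H,B,\psi)\mapsto\M(H,B,\psi)$ is a bijection between the following sets.

1) The $G(k)$-conjugacy classes of triples $(H,B,\psi)$, where $\pi\subseteq H\subseteq G$ is a closed subgroup scheme, $B\in\mathcal{B}(\V)$, and $\psi\in H^2(H,\pi;B)$.

2) The equivalence classes of indecomposable exact module categories over $\C$. \qed
\end{theorem}

By Example \ref{tann}, the case $\V=\Vect$ is \cite[Theorem 6.1]{G1}. We also obtain an Artin--Wedderburn theorem for $\C$.

\begin{corollary}
Every simple algebra in $\C$ is induced from an algebra $A\in\Rep(H,\pi)$, for some $\pi\subseteq H\subseteq G$, whose underlying algebra in $\Ver_{p^n}$ is $\iEnd(W)$ or, for odd $p$, $\iEnd(W)\ot\Cl_1$.
\end{corollary}

\begin{proof}
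By (M4), a simple algebra is the internal endomorphism algebra in $\C$ of a nonzero object $m$ of some $\M(H,B,\psi)$. By adjunction, it is induced from the internal endomorphism algebra $A$ of $m$ in $\Rep(H,\pi)$. Since $A$ is Azumaya, Theorem \ref{AW} applies to $\omega(A)$.
\end{proof}

\section{triangular Hopf algebras}\label{triang}

\subsection{The classification}
By (V1) and (V2), the Verlinde categories in which all objects have integer Frobenius--Perron dimension are $\Vect$, $\sVec$ for $p>2$, and $\Ver_4^+$ for $p=2$. Indeed, any other one is $\Ver_4$, which contains an object of dimension $\sqrt2$, or contains $\Ver_{p^n}^+$ with $p^n\ge5$, where $X_n\ot X_n$ has irrational dimension $2+2\cos(2\pi/p^n)$. We call these three categories \emph{integral}. Each is the representation category of a triangular Hopf algebra $(K_\V,R_\V)$ of dimension at most $2$:
$$
\begin{array}{lll}
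\Vect:& k,& 1\ot1;\\[2pt]
\sVec:& k[\epsilon]/(\epsilon^2-1),&\frac12(1\ot1+\epsilon\ot1+1\ot\epsilon-\epsilon\ot\epsilon);\\[2pt]
\Ver_4^+:& k[x]/(x^2),& 1\ot1+x\ot x.
\end{array}
$$
Here $\epsilon$ is grouplike and $x$ is primitive; for the last line see \cite{BE,EG3}.

Let $\V$ be integral and let $G$ be a $\V$-group. The fiber functor $\Rep(G,\pi)\to\V\to\Vect$ defines a finite dimensional Hopf algebra $k[G,\pi]$. It contains $K_\V$, and is triangular with $R$-matrix $R_\V$. For $\V=\Vect$ it is the group algebra of a finite group scheme. A subgroup scheme $\pi\subseteq H\subseteq G$ gives a Hopf subalgebra $k[H,\pi]\subseteq k[G,\pi]$.

\begin{definition}
A \emph{triangular datum} is a tuple $(\V,G,H,B,\psi)$, where $\V$ is an integral Verlinde category, $G$ is a $\V$-group, and $(H,B,\psi)$ is a triple as in Theorem \ref{main} which is \emph{nondegenerate}, meaning that $\M(H,B,\psi)$ is equivalent to $\Vect$ as an abelian category. Two data are \emph{isomorphic} if they have the same $\V$ and $B$, and there is an isomorphism of $\V$-groups matching $H$ and $\psi$.
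\end{definition}

A nondegenerate triple defines a fiber functor on $\Rep(H,\pi)$, and hence a twist $J$ for $k[H,\pi]$, unique up to gauge equivalence. Recall that the \emph{minimal part} of a triangular Hopf algebra is the Hopf subalgebra spanned by the tensorands of its $R$-matrix \cite{Ra}.

\begin{theorem}\label{hopf}
The assignment
$$(\V,G,H,B,\psi)\longmapsto\big(k[G,\pi]^J,\ J_{21}^{-1}R_\V J\big)$$
is a bijection from isomorphism classes of triangular data to isomorphism classes of finite dimensional triangular Hopf algebras over $k$. The minimal part of this Hopf algebra is $k[H,\pi]^J$.
\end{theorem}

\begin{proof}
By reconstruction \cite[Chapters 5, 8]{EGNO}, isomorphism classes of finite dimensional triangular Hopf algebras correspond to equivalence classes of pairs $(\C,\M)$, where $\C$ is a finite symmetric tensor category and $\M$ is a module category over it which is equivalent to $\Vect$ as an abelian category. Such an $\M$ is exact and indecomposable.

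The objects of such a $\C$ have integer Frobenius--Perron dimensions, and this property passes to the target of a surjective tensor functor \cite[Section 6.2]{EGNO}. So the Verlinde category $\V$ of $\C$ is integral. By Lemma \ref{unique}, $\C$ determines $\V$, and determines $G$ up to isomorphism; moreover, every symmetric tensor equivalence $\Rep(G,\pi)\to\Rep(G',\pi)$ is induced by an isomorphism of $\V$-groups. The bijection now follows from Theorem \ref{main}.

Let $K$ be the resulting triangular Hopf algebra. The category $\End_\C(\M)$ is the representation category of the dual of $K$ (up to taking opposites), and $\alpha$ is restriction along the homomorphism from this dual to $K$ defined by the $R$-matrix. The image of that homomorphism is the minimal part $K_{\min}$. So the quotient $\D$ of $\C$ constructed in Theorem \ref{supp} is $\Rep(K_{\min})$. Since this quotient is also $\Rep(H,\pi)$, we get $K_{\min}=k[H,\pi]^J$.
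\end{proof}

\begin{corollary}\label{dims}
Let $K$ be a finite dimensional triangular Hopf algebra over $k$, with triangular datum $(\V,G,H,B,\psi)$.

1) $K$ is a twist of a triangular Hopf algebra whose $R$-matrix has rank at most $2$.

2) For some integer $r$, the minimal part of $K$ has dimension $r^2$ if $B=\one$, and $2r^2$ if $B\ne\one$.
\end{corollary}

\begin{proof}
Part 1 is contained in Theorem \ref{hopf}. For Part 2, let $A\in\Rep(K_{\min})$ be the internal endomorphism algebra of the simple object of $\M$. Its underlying module is $K_{\min}^*$, so $\dim K_{\min}=\FP(\omega(A))$. Also $\omega(A)=\iEnd_B(W)$ for some $W\in\V_B$. If $B=\one$, this algebra has dimension $\FP(W)^2$, and $\FP(W)$ is an integer. Otherwise $B$ is $\Cl_1\in\sVec$ or $\iEnd(X_2)\in\Ver_4^+$. In both cases $\FP(B)=2$, and $\V_B$ is semisimple with unique simple object $B$. So $W\cong B^{\oplus r}$, and $\iEnd_B(W)$ has dimension $2r^2$.
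\end{proof}

\subsection{An example in characteristic two}

\begin{example}
Let $p=2$ and $s\ge1$. Let $K=k[x_1,\dots,x_s]/(x_1^2,\dots,x_s^2)$, with all $x_i$ primitive and $R$-matrix $\prod_i(1\ot1+x_i\ot x_i)$. This is a minimal triangular Hopf algebra of dimension $2^s$, and $\Rep(K)=(\Ver_4^+)^{\boxtimes s}$. The tensor product functor to $\Ver_4^+$ is symmetric and surjective, so $\V=\Ver_4^+$ and $H=G$. By Lemma \ref{unique}, $K$ is not a twist of the group algebra of a finite group scheme with its trivial $R$-matrix. By Corollary \ref{dims}, $B=\one$ if $s$ is even and $B=\iEnd(X_2)$ if $s$ is odd. So both types of cocycles occur in characteristic $2$.
\end{example}

\begin{remark}
Finiteness enters Theorem \ref{supp} through the comparison of Frobenius--Perron dimensions, and it cannot be dropped. In characteristic zero, the fiber functor on $\Rep(\mathbb{G}_a^2)$ attached to the Weyl algebra in \cite[Section 4]{G1} gives a fully faithful functor $\alpha$ which is not an equivalence.
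\end{remark}

\end{document}
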